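\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\med}{\operatorname{med}}
\newcommand{\psum}{\sideset{}{'}\sum}
\allowdisplaybreaks

\begin{document}

\begin{center}
{\LARGE\textbf{The Camassa-Holm geodesic distance and\\[1mm] the peakon trains that realize it}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Solutions of the Camassa-Holm equation (CH) trace geodesics in a group of diffeomorphisms, and Constantin and Ivanov wrote down the diffeomorphisms generated by given solitons. We treat the converse problem for arbitrary diffeomorphisms of the circle: the endpoints are given, and the shortest path is to be found. For the right-invariant metric $\int(u^2+\alpha^2u_x^2)dx$ the geodesic distance is shown to be $\sqrt{2\alpha C}+O(\alpha)$, where $C$ is the infimum of an explicit sum of squares over partitions of the circle. The error is uniform on the whole group and its order is optimal.

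As $\alpha\to0$, shortest and almost shortest paths resolve into peakons with constant speeds, and the limiting paths are parametrized explicitly. As an application, the diffeomorphism group of a circle of length $L$ has $H^1$ diameter $2L+O(\sqrt L)$.
\end{abstract}

\section{Moving particles along a line -- the one-peakon example}

A simple example suggests the form of the answer. Fix $\alpha>0$ and measure velocity fields on $\R$ by $\|v\|_\alpha^2=\int(v^2+\alpha^2v_x^2)dx$. Since $(1-\alpha^2\partial_x^2)e^{-|x-b|/\alpha}=2\alpha\delta_b$, we have
\[
\langle v,e^{-|\cdot-b|/\alpha}\rangle_\alpha=2\alpha v(b),\qquad 2\alpha v(b)^2\le\|v\|_\alpha^2 .
\]
Thus a motion which displaces one particle from $a$ to $a+\lambda$ has length at least $\sqrt{2\alpha}\,|\lambda|$. The bound is attained by the peakon $\lambda e^{-|x-y(t)|/\alpha}$, where $y(t)=a+\lambda t$ and $0\le t\le1$.

Suppose now that every particle $x\in[a,b]$ has to be brought to $\varphi(x)>x$, with $\varphi$ increasing. A narrow wave travelling from $a$ to $\varphi(b)$ could collect each particle on arrival and release it at its destination. The particles would then move according to
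\begin{equation}\label{ideal}
t\mapsto\med\big(x,\,y(t),\,\varphi(x)\big),\qquad y(t)=a+\lambda t,\qquad\lambda=\varphi(b)-a,
\end{equation}
where $\med$ is the middle one of three numbers. If the wave costs as much as a peakon, the action is $2\alpha\lambda^2$. One can also cut $[a,b]$ into pieces and use one wave for each piece, at the cost $2\alpha\sum\lambda_k^2$. This picture is only a motivation. We shall prove that, to leading order in $\alpha$, it gives both the distance and all the shortest paths.

\section{Camassa-Holm equation -- the distance between two diffeomorphisms}

Let $G$ be the group of smooth maps $\varphi:\R\to\R$ with $\varphi'>0$ and $\varphi(x+1)=\varphi(x)+1$. It is the universal cover of the group $\Diff(\mathbb{S}^1)$ of orientation-preserving diffeomorphisms of $\mathbb{S}^1=\R/\Z$. A piecewise smooth path $g(t)=g(\cdot,t)\in G$, $0\le t\le1$, has the velocity $u=\dot g\circ g^{-1}$. From now on
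\[
\|u\|_\alpha^2=\int_0^1(u^2+\alpha^2u_x^2)\,dx,\qquad
d_\alpha(\varphi,\psi)=\inf\int_0^1\|u(t)\|_\alpha\,dt,
\]
the infimum being over paths from $\varphi$ to $\psi$. Equivalently, $d_\alpha^2$ is the infimum of the action $\int_0^1\|u\|_\alpha^2dt$. By a theorem of Misio\l ek \cite{M98}, the geodesic equation is the CH equation \cite{FF81,CH93}
\begin{equation}\label{CH}
m_t+um_x+2u_xm=0,\qquad m=u-\alpha^2u_{xx}.
\end{equation}
A small $\alpha$ corresponds, after rescaling, to the usual $H^1$ metric on a long circle. The periodic versions of the formulas in Section 1 are
\begin{equation}\label{repr}
\Big\langle v,\sum_{j\in\Z}e^{-|\cdot-b-j|/\alpha}\Big\rangle_\alpha=2\alpha v(b),\qquad
2\alpha\|v\|_\infty^2\le\coth\Big(\frac1{2\alpha}\Big)\|v\|_\alpha^2 .
\end{equation}

The initial value problem is well understood. Constantin and Ivanov \cite{CI} expressed the diffeomorphisms of the $N$-soliton solutions on the line through their scattering data. Wider classes of data are integrated in \cite{McK,Li,EK}, and the splitting into peakons as $t\to\infty$ is proved in \cite{ET}.

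Less is known when both endpoints are prescribed. The distance vanishes for $\alpha=0$ and is positive for $\alpha>0$ \cite{MM}, and $\Diff(\mathbb{S}^1)$ has finite diameter \cite{BM}. Smooth geodesics minimize length for short times \cite{CK03,GV,GNV}. On an interval, minimizers exist in the metric completion \cite{DNTV}. The distance is explicit if the term $u^2$ is dropped from the metric \cite{Len}. For the CH metric we know of no earlier closed or asymptotic formula for the distance between remote points, and of no description of the long minimizers.

A {\it partition} is an increasing sequence $(a_k)_{k\in\Z}$ with $a_{k+N}=a_k+1$ for some $N\ge1$. Its {\it blocks} are the intervals $[a_k,a_{k+1}]$. A primed sum runs over one period, and $s_\pm=\max(\pm s,0)$. For an ordered pair $(\varphi,\psi)$, the {\it span} of an interval $[a,b]$ is $(\psi(b)-\varphi(a))_+$. Put
\begin{equation}\label{C}
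C_+(\varphi,\psi)=\inf_{(a_k)}\psum_k\big(\psi(a_{k+1})-\varphi(a_k)\big)_+^2,\qquad
C(\varphi,\psi)=C_+(\varphi,\psi)+C_+(\psi,\varphi).
\end{equation}
The two terms account for transport to the right and to the left. They are exchanged by the reflection $\check\varphi(x)=-\varphi(-x)$:
\begin{equation}\label{refl}
C_+(\psi,\varphi)=C_+(\check\varphi,\check\psi).
\end{equation}

\begin{theorem}\label{T1}
For all $0<\alpha\le1$ and all $\varphi,\psi\in G$,
\begin{equation}\label{main}
-52\,\alpha\,\big(1+\|\varphi-\psi\|_\infty\big)\ \le\ d_\alpha(\varphi,\psi)-\sqrt{2\alpha\,C(\varphi,\psi)}\ \le\ 15\,\alpha .
\end{equation}
\end{theorem}

No derivative of $\varphi$ or $\psi$ enters the error. On $\Diff(\mathbb{S}^1)$ one minimizes $d_\alpha$ and $C$ over the lifts, and the error is then at most an absolute constant times $\alpha$. Indeed, some pair of lifts has $\|\varphi-\psi\|_\infty\le1$, hence $C\le8$ and $d_\alpha\le19\sqrt\alpha$. By (\ref{repr}), the lifts which minimize $d_\alpha$ therefore have $\|\varphi-\psi\|_\infty\le20$.

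The order of this uniform error cannot be improved. Let $\varphi_n$ fix the points of $n^{-1}\Z$ and satisfy $\int_0^1\sqrt{\varphi_n'}\,dx\to0$. Then $C(\id,\varphi_n)\le2/n$. On the other hand, the identity $\|u_x\|_{L^2}=2\|\partial_t\sqrt{g_x}\|_{L^2}$ (cf.\ \cite{Len}) gives
\[
d_\alpha(\id,\varphi_n)\ge2\alpha\big\|\sqrt{\varphi_n'}-1\big\|_{L^2}\longrightarrow2\sqrt2\,\alpha .
\]

Theorem \ref{T1} is proved in the next section. The shortest paths are determined in Theorem \ref{T2} of Section 4.

\section{Upper and lower estimates for the CH distance}

Rescale space by the factor $L=1/\alpha\ge1$. In this section all maps and partitions have period $L$, the norm is $\|u\|^2=\int_0^L(u^2+u_x^2)dx$, and $d$ is the corresponding distance. The rescaling multiplies distances by $\alpha^{-3/2}$ and $C$ by $\alpha^{-2}$. With $\|\varphi-\psi\|_\infty=ML$, the claim (\ref{main}) becomes
\begin{equation}\label{mainL}
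-52(1+M)\sqrt L\ \le\ d(\varphi,\psi)-\sqrt{2C(\varphi,\psi)}\ \le\ 15\sqrt L .
\end{equation}

\medskip\noindent{\it The upper estimate.}
Along any path, $\|u\|^2=\int_0^L(\dot g^2g_x+\dot g_x^2/g_x)dx$. For the segment $g=(1-t)\varphi+t\psi$ we have $\dot g_x^2/g_x\le\psi'/t+\varphi'/(1-t)$. Hence $\|u\|^2\le L\|\varphi-\psi\|_\infty^2+L/(t(1-t))$, and
\begin{equation}\label{crude}
d(\varphi,\psi)\le\sqrt L\,\big(\pi+\|\varphi-\psi\|_\infty\big).
\end{equation}
It is therefore enough to reach the endpoints up to a bounded error.

We construct the path in the variable $X=e^g$, which is also the natural one in the soliton formula of \cite{CI}. Since $\dot X_x=X_x\,(u+u_x)\circ g$ and $\int_0^Luu_x\,dx=0$,
\begin{equation}\label{normX}
\|u\|^2=\int_0^L(u+u_x)^2dx=\int_0^L\frac{\dot X_x^2}{XX_x}\,dx .
\end{equation}
The last expression is subadditive in $X$. This lets us superpose waves without controlling their interaction.

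First we round the partitions. Let $\rho=L/\lfloor L\rfloor\in[1,2)$. Given a partition for the pair $(\varphi,\psi)$, replace each $a_k$ by the largest $a\le a_k$ with $\varphi(a)\in\rho\Z$, and remove repetitions. At most $L$ blocks remain in a period, and each of their spans has grown by at most $2$. Denote the rounded partition again by $(a_k)$, and its spans by $\ell_k$.

Take a smooth partition of unity $(\chi_k)$ with $\chi_{k+N}(x+L)=\chi_k(x)$, such that $\chi_k$ is supported where $\varphi(x)>\varphi(a_k)-1$ and $x<a_{k+1}$. These open intervals cover $\R$. Define
\begin{equation}\label{waves}
\Phi_k(x)=\int_{-\infty}^x\chi_k\,d(e^{\psi}),\qquad y_k(t)=\varphi(a_k)+t\ell_k,\qquad
E_k=\frac{\Phi_k}{1+e^{-y_k}\Phi_k},
\end{equation}
and $X^{\varphi\psi}=\sum_{k\in\Z}E_k$. For $x$ in a bounded set, the terms vanish for large $k$, while for $k\to-\infty$ they are independent of $x$ and decay geometrically, together with their time derivatives. Thus $X^{\varphi\psi}$ is smooth and positive, has a positive $x$-derivative, and is multiplied by $e^L$ under $x\mapsto x+L$.

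We have $\sum_k\Phi_k=e^\psi$ and $\Phi_k\le e^{\psi(a_{k+1})}\le e^{y_k(1)}$. At $t=0$ we have $E_k\le e^{\varphi(a_k)}$, and $E_k(x,0)=0$ unless $\varphi(a_k)<\varphi(x)+1$. Since the numbers $\varphi(a_k)$ are at least $1$ apart,
\begin{equation}\label{ends}
X^{\varphi\psi}(\cdot,0)\le\frac{e}{1-e^{-1}}\,e^{\varphi}\le5e^\varphi,\qquad
\tfrac12e^\psi\le X^{\varphi\psi}(\cdot,1)\le e^\psi .
\end{equation}
Repeat the construction with a partition for the pair $(\psi,\varphi)$, and set
\begin{equation}\label{path}
g(x,t)=\ln X(x,t),\qquad X(x,t)=X^{\varphi\psi}(x,t)+X^{\psi\varphi}(x,1-t).
\end{equation}
This is a smooth path of diffeomorphisms. By (\ref{ends}), $\|g(0)-\varphi\|_\infty$ and $\|g(1)-\psi\|_\infty$ are at most $\ln6<2$.

To estimate its speed, put $r_k=e^{-y_k}E_k\in[0,1)$. Differentiation of (\ref{waves}) gives $\dot E_{k,x}=2\ell_kr_kE_{k,x}$, with the opposite sign for the time-reversed family. By the Cauchy-Schwarz inequality and $X\ge E_k$,
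\[
\frac{\dot X_x^2}{XX_x}\le\frac1X\sum_k4\ell_k^2r_k^2E_{k,x}\le\sum_k4\ell_k^2\,r_kr_{k,x},
\]
where the sums include both families. By periodicity and (\ref{normX}),
\[
\|u\|^2\le\psum_k4\ell_k^2\int_\R r_kr_{k,x}\,dx\le2\psum_k\ell_k^2 .
\]
Rounding increased the Euclidean norm of the vector of all spans by at most $2\sqrt{2L}$. We correct the two ends of the path by (\ref{crude}) and take the infimum over the original partitions. This gives
\[
d(\varphi,\psi)\le\sqrt{2C(\varphi,\psi)}+4\sqrt L+2(\pi+2)\sqrt L\le\sqrt{2C(\varphi,\psi)}+15\sqrt L .
\]

\medskip\noindent{\it The lower estimate.}
We replace $\sqrt{C_+}$ by a nearby functional which is Lipschitz, with almost the sharp constant, for the $H^1$ metric. Define $W:\R\to[1,\infty)$ by
\[
W(\ell)=1\quad(\ell\le13),\qquad W(\ell)+12\sqrt{W(\ell)}=\ell\quad(\ell\ge13).
\]
The function $W$ is nondecreasing, and its right derivative is at most $(1+6/\sqrt W)^{-1}<1$. Keeping $\varphi$ fixed, let
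\[
F(\psi)^2=\min_{(a_k)}\psum_kW\big(\psi(a_{k+1})-\varphi(a_k)\big)^2 .
\]
The minimum exists. Indeed, each block contributes at least $1$, so $N$ is bounded along a minimizing sequence, and repeated points in a limit can be removed. The same bound on $N$ shows that $F$ is locally Lipschitz for the uniform norm. A partition with $\lceil L/13\rceil\le L$ equally spaced values $\varphi(a_k)$ gives $F(\varphi)\le\sqrt L$.

Consider a minimizing partition, and write
\[
b_k=\psi(a_{k+1}),\quad\Delta_k=b_{k+1}-b_k,\quad w_k=W\big(b_k-\varphi(a_k)\big),\quad p_k=\frac{w_k^2}{w_k+6\sqrt{w_k}} .
\]
We claim that the periodic multi-peakon $P(x)=\sum_{k\in\Z}p_ke^{-|x-b_k|}$ and the numbers $w_k$ satisfy
\begin{equation}\label{key}
\|P\|^2\le2\kappa^2F(\psi)^2,\qquad\psum_kw_k\le4(1+M)L,\qquad\text{where }\kappa^2=\coth(L/2).
\end{equation}
If $N=1$, then $\|P\|^2=2\kappa^2p_0^2$ and $p_0\le w_0\le(1+M)L$, so (\ref{key}) holds.

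Let $N\ge2$. Merging the blocks $k$ and $k+1$ in every period cannot lower the sum. Hence $w_k^2+w_{k+1}^2\le(w_k+\Delta_k)^2$, that is,
\begin{equation}\label{merge}
w_{k+1}^2\le2w_k\Delta_k+\Delta_k^2 .
\end{equation}
It follows that $w_{k+1}\le\frac12w_k+2\Delta_k$, and summation over a period gives $\sum'w_k\le4L$. Next, $w_k\ge1$ and $e^{-2\Delta}(2\Delta+\Delta^2)\le e^{-1}+e^{-2}<9/16$ for $\Delta\geq0$. Therefore (\ref{merge}) also gives
\[
e^{-\Delta_k}w_{k+1}\le\tfrac34\sqrt{w_k}.
\]
Put $S_k=\sum_{j>k}w_je^{-(b_j-b_k)}$ and $A=\max_kS_k/\sqrt{w_k}$, which is finite by periodicity. Then
\[
S_k=e^{-\Delta_k}(w_{k+1}+S_{k+1})\le(1+A)e^{-\Delta_k}w_{k+1}\le\tfrac34(1+A)\sqrt{w_k},
\]
so $A\le3$. Since $P-P_{xx}=2\sum p_k\delta_{b_k}$ and $p_j\le w_j$, we obtain
\[
\|P\|^2=2\psum_kp_k\Big(p_k+2\sum_{j>k}p_je^{-(b_j-b_k)}\Big)\le2\psum_kp_k\big(w_k+6\sqrt{w_k}\big)=2F(\psi)^2 .
\]
This proves (\ref{key}).

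Now let $g$ be any path from $\varphi$ to $\psi$. The function $t\mapsto F(g(t))$ is Lipschitz. At almost every $t$, take a minimizing partition for $g(t)$ and use it as a competitor at time $t+h$, $h\downarrow0$. The points $b_k$ move with the velocities $u(b_k,t)$, and the right derivative of $W^2$ at the $k$-th block is at most $2p_k$. Hence
\[
\frac{d}{dt}F^2\le2\psum_kp_k\,u_+(b_k,t)=\langle u_+,P\rangle\le\sqrt2\,\kappa\,\|u_+\|\,F .
\]
Consequently $F(\psi)\le\sqrt L+2^{-1/2}\kappa\int_0^1\|u_+\|dt$.

For every $\ell$ we have $\ell_+\le W(\ell)+12\sqrt{W(\ell)}$. Using in (\ref{C}) a partition which minimizes $F(\psi)$, we get from (\ref{key})
\[
\sqrt{C_+(\varphi,\psi)}\le F(\psi)+12\Big(\psum_kw_k\Big)^{1/2}\le\frac{\kappa}{\sqrt2}\int_0^1\|u_+\|\,dt+25\sqrt{(1+M)L}.
\]
By (\ref{refl}), the same bound holds for $C_+(\psi,\varphi)$ with $u_-$ in place of $u_+$. Since $\|u_+\|^2+\|u_-\|^2=\|u\|^2$, Minkowski's inequality in $\R^2$ yields
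\[
\sqrt{2C(\varphi,\psi)}\le\kappa\,d(\varphi,\psi)+50\sqrt{(1+M)L}.
\]
Finally, $0\le1-\kappa^{-1}\le2e^{-L}$, and partitions with $N=1$ show that $\sqrt{2C}\le2(1+M)L$. Thus $(1-\kappa^{-1})\sqrt{2C}\le2(1+M)$. This gives the left inequality in (\ref{mainL}) and completes the proof of Theorem \ref{T1}. \qed

\section{Peakon trains and the shortest paths}

By right invariance we may start at the identity. Fix $\varphi\in G$, $\varphi\ne\id$, and let
\[
U_\pm=\{x:\ \pm(\varphi(x)-x)>0\},\qquad U=U_+\cup U_- .
\]
Each component of $U$ is mapped onto itself by $\varphi$. A family of intervals is called periodic if it is invariant under integer translations. A {\it subdivision} of $U$ (or of $U_\pm$) is a periodic family of compact nondegenerate intervals with disjoint interiors, whose union is that set and which is locally finite in it.

To a member $I=[a,b]$ we assign a speed and a trajectory as in (\ref{ideal}):
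\[
\begin{array}{lll}
\lambda_I=\varphi(b)-a,\quad&y_I(t)=a+\lambda_It\quad&\text{if }I\subset U_+,\\[1mm]
\lambda_I=\varphi(a)-b,&y_I(t)=b+\lambda_It&\text{if }I\subset U_-.
\end{array}
\]
A subdivision of $U$ is {\it optimal} if $\sum'\lambda_I^2=C(\id,\varphi)$. A subdivision has finitely many members per period exactly when $\varphi$ has no fixed point.

\begin{theorem}\label{T2}
Let $\alpha_n\to0$, and let $g^n$ be paths from $\id$ to $\varphi$ whose velocities satisfy
\[
\int_0^1\|u^n\|_{\alpha_n}^2dt\le(1+o(1))\,d_{\alpha_n}(\id,\varphi)^2 .
\]
Then there is an optimal subdivision $\mathcal I$ of $U$ such that, along a subsequence, the following statements hold.

{\rm(i)} Uniformly in $t\in[0,1]$,
\begin{equation}\label{param}
g^n(x,t)\longrightarrow\med\big(x,\,y_I(t),\,\varphi(x)\big)\qquad\text{for $x$ in the interior of $I\in\mathcal I$},
\end{equation}
and $g^n(x,t)\to x$ for $x\notin U$.

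{\rm(ii)} There are periodic subfamilies $\mathcal I_n$, finite per period and increasing to $\mathcal I$, and piecewise continuous functions $y^n_I$, with $y^n_{I+1}=y^n_I+1$ and $y_I^n\to y_I$ uniformly for each $I$, such that
\begin{equation}\label{resol}
\int_0^1\Big\|u^n(t)-\sum_{I\in\mathcal I_n}\lambda_I\,e^{-|\cdot-y_I^n(t)|/\alpha_n}\Big\|_{\alpha_n}^2dt=o(\alpha_n).
\end{equation}
\end{theorem}

The total action is $2\alpha_nC(\id,\varphi)(1+o(1))$, so the remainder in (\ref{resol}) carries a vanishing fraction of it. Paths satisfying the hypothesis always exist, and hence so do optimal subdivisions. The theorem applies in particular to length-minimizing solutions of (\ref{CH}). We need two facts about $C_+$.

\begin{lemma}\label{L1}
{\rm(a)} If a periodic family of compact intervals, finite per period, covers $\R$, then the sum of its squared spans over a period is at least $C_+$, for any pair of elements of $G$.

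{\rm(b)} If a countable periodic family of compact intervals $[a,b]$ covers $U_+$, then
\[
\psum(\varphi(b)-a)_+^2\ge C_+(\id,\varphi).
\]
If equality holds and all terms are positive, the family is a subdivision of $U_+$.
\end{lemma}

\begin{proof}
(a) Discard repetitions and members contained in other members. The left endpoints of the remaining ones form a partition, and each block lies in the member with the same left endpoint.

(b) We may assume that the sum is finite. Let $\varepsilon=1/n$. Enlarge the members, increasing the sum by at most $\varepsilon$, so that their interiors cover $U_+$. Finitely many per period then cover $\{\varphi-\id\ge\varepsilon\}$. Add those intervals $[j\varepsilon,(j+1)\varepsilon]$ which are not contained in this set. Their spans are $O(\varepsilon)$, so they contribute $O(\varepsilon)$ in total. Now apply (a) and let $n\to\infty$.

Suppose that equality holds with positive terms. Then no periodic modification which still covers $U_+$ can lower the sum. A member containing $x$ has span at least $\varphi(x)-x$, so the family is locally finite in $U_+$. No member is redundant. In particular, none is contained in another one and none is a single point. Interiors cannot overlap, since otherwise one member could be shortened.

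It remains to show that a member $[a,b]$, with span $\lambda$, lies in $U_+$. If $\varphi(x)\le x$ at an interior point, split the member at $x$. The numbers $\varphi(x)-a$ and $\varphi(b)-x$ are both less than $\lambda$ and have sum at most $\lambda$, so the sum of squared spans decreases. If an endpoint is a fixed point of $\varphi$, split at a small distance $h$ from it. One new span is $O(h)$ and the other is at most $\lambda-ch$ with $c>0$, so the sum decreases again. Both cases are therefore impossible.
\end{proof}

\begin{lemma}\label{L2}
Let $(a_i)$ be a partition with spans $\ell_i$ for the pair $(\varphi_0,\varphi_1)$, and $(c_j)$ a partition with spans $\ell'_j$ for the pair $(\varphi_1,\varphi_2)$. There is a periodic set of pairs $(i,j)$, in which no $i$ and no $j$ is repeated, such that the intervals $[a_i,c_{j+1}]$ cover $\R$ and
\[
\varphi_2(c_{j+1})-\varphi_0(a_i)\le\ell_i+\ell_j' .
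\]
In particular, $\sqrt{C_+}$ satisfies the triangle inequality.
\end{lemma}

\begin{proof}
Define $j=j(i)$ by $c_j\le a_{i+1}<c_{j+1}$. For each value $j$ which occurs, keep the smallest $i$ with $j(i)=j$. Every block $[a_i,a_{i+1}]$ lies in one of the resulting intervals. The inequality follows from $\varphi_1(c_j)\le\varphi_1(a_{i+1})$. The last assertion follows from Lemma \ref{L1}(a) and Minkowski's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $C=C(\id,\varphi)>0$ and $C_+=C_+(\id,\varphi)$.

\smallskip\noindent{\it Step 1: compactness.}
Let $\sigma_n(t)=\|u^n(t)\|_{\alpha_n}/\sqrt{2\alpha_n}$. By Theorem \ref{T1}, $\int_0^1\sigma_n^2\le C+o(1)$ and $\int_0^1\sigma_n\ge\sqrt C-o(1)$. Hence $\sigma_n\to\sqrt C$ in $L^2(0,1)$. By (\ref{repr}),
\begin{equation}\label{holder}
|g^n(x,t)-g^n(x,s)|\le K|t-s|^{1/2}
\end{equation}
with $K$ independent of $n$ and $x$. As in \cite{DNTV}, we apply Helly's selection theorem at rational times. It gives a subsequence with $g^n(x,t)\to\gamma(x,t)$ for every $x$, uniformly in $t$. The limit is nondecreasing in $x$ and satisfies (\ref{holder}).

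Fix $t\in(0,1)$. Theorem \ref{T1}, applied to the two parts of the path, gives
\[
\sqrt{C(\id,g^n(t))}\le t\sqrt C+o(1),\qquad\sqrt{C(g^n(t),\varphi)}\le(1-t)\sqrt C+o(1).
\]
For any pair, $\sqrt{C(\varphi_0,\varphi_1)}$ is the Euclidean norm of the vector with components $\sqrt{C_+(\varphi_0,\varphi_1)}$ and $\sqrt{C_+(\varphi_1,\varphi_0)}$. Each component obeys the triangle inequality. Strict convexity of the Euclidean norm therefore implies
\begin{equation}\label{split}
C_+(\id,g^n(t))\to t^2C_+,\qquad C_+(g^n(t),\varphi)\to(1-t)^2C_+ .
\end{equation}

\smallskip\noindent{\it Step 2: a subdivision associated with the time $t$.}
Choose two partitions which attain the two infima in (\ref{split}) up to $o(1)$, and match their blocks by Lemma \ref{L2}. Denote the resulting intervals with left endpoint in $[0,1)$ by $[a_\nu^n,b_\nu^n]$, and the spans of the two matched blocks by $\ell_\nu^n$ and $\ell_\nu'^{\,n}$. Number them so that $\ell_\nu^n+\ell_\nu'^{\,n}$ is nonincreasing in $\nu=1,2,\dots$, completing the list by zeros. Then $\ell_\nu^n+\ell_\nu'^{\,n}=O(\nu^{-1/2})$ uniformly in $n$.

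Along a further subsequence, which does not change $\gamma$, these quantities converge for each $\nu$ to limits $a_\nu,b_\nu,\ell_\nu,\ell'_\nu$. We retain the indices with $\ell_\nu+\ell_\nu'>0$. A point $x\in U_+$ lies, for every $n$, in a translate of an interval with $\ell_\nu^n+\ell_\nu'^{\,n}\ge\varphi(x)-x$, and the index of this interval is bounded. Thus the translates of the retained intervals $[a_\nu,b_\nu]$ cover $U_+$.

Put $\lambda_\nu=(\varphi(b_\nu)-a_\nu)_+\le\ell_\nu+\ell'_\nu$, and let $|\cdot|$ be the Euclidean norm of a sequence. Lemma \ref{L1}(b), Fatou's lemma and (\ref{split}) give
\[
\sqrt{C_+}\le|\lambda|\le|\ell+\ell'|\le|\ell|+|\ell'|\le t\sqrt{C_+}+(1-t)\sqrt{C_+}.
\]
Equality holds throughout, so $\lambda_\nu>0$, $\ell_\nu=t\lambda_\nu$ and $\ell'_\nu=(1-t)\lambda_\nu$. By Lemma \ref{L1}(b), the limiting intervals form a subdivision $\mathcal I_+(t)$ of $U_+$ with $\sum'\lambda_I^2=C_+$.

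Moreover, $|\ell|^2$ and $|\ell'|^2$ exhaust the limits in (\ref{split}). Given $\varepsilon>0$, we can therefore choose finitely many retained indices such that, for large $n$, all blocks of the two partitions not corresponding to them have span less than $\varepsilon$. If $U_+$ is empty, then $C_+=0$ and this holds with no indices.

\smallskip\noindent{\it Step 3: the limit at time $t$.}
Fix $x$, and consider a block $[a,a']$ of the first partition which contains $x$. Then $g^n(x,t)$ is at most $a$ plus the span of the block. If the span is less than $\varepsilon$, this bound is at most $x+\varepsilon$. Otherwise it converges, along a subsequence, to $y_I(t)$ for some $I\in\mathcal I_+(t)$ with $\min I\le x$. In the same way, for a block $[c,c']$ of the second partition containing $x$, the value $g^n(x,t)$ is at least $\varphi(c')$ minus the span. We conclude that
\[
\min\Big(\varphi(x),\inf_{\max I\ge x}y_I(t)\Big)\le\gamma(x,t)\le\max\Big(x,\sup_{\min I\le x}y_I(t)\Big),
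\]
where $I$ ranges over $\mathcal I_+(t)$.

For $I=[a,b]$, the point $y_I(t)=(1-t)a+t\varphi(b)$ lies in the same component of $U_+$ as $I$, and it increases as $I$ moves to the right. Hence
\[
\begin{array}{ll}
\min(\varphi(x),y_I(t))\le\gamma(x,t)\le\max(x,y_I(t))\quad&\text{for $x$ interior to }I\in\mathcal I_+(t),\\[1mm]
\varphi(x)\le\gamma(x,t)\le x&\text{for }x\notin U_+ .
\end{array}
\]
Reflection gives a subdivision $\mathcal I_-(t)$ of $U_-$ with the corresponding properties. In particular $x\le\gamma(x,t)\le\varphi(x)$ for $x\notin U_-$. Together these bounds prove the formulas in (i) at time $t$, with the optimal subdivision $\mathcal I_+(t)\cup\mathcal I_-(t)$.

\smallskip\noindent{\it Step 4: the subdivision does not depend on $t$.}
Fix $b\in U_+$ and put $\delta=\varphi(b)-b>0$. The jump $J(t)=\gamma(b+,t)-\gamma(b-,t)$ is continuous in $t$ by (\ref{holder}). It is zero if $b$ is interior to a member of $\mathcal I_+(t)$. Otherwise $b$ separates two members $I=[a,b]$ and $I'=[b,c]$, both with speed at least $\delta$. With $\Delta=\varphi(c)-\varphi(b)$, Step 3 gives
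\[
J(t)=\min\big(y_{I'}(t),\varphi(b)\big)-\max\big(b,y_I(t)\big)\ge\min\big(t\delta,\,(1-t)\delta,\,t\Delta\big).
\]
If $I'$ is an integer translate of $I$, then $\Delta\ge1$. If it is not, merging $I$ and $I'$ cannot lower the sum of squared spans, so
\[
\delta^2\le\lambda_{I'}^2\le2\lambda_I\Delta+\Delta^2\le2\sqrt C\,\Delta+\Delta^2 .
\]
Thus there is $\eta>0$, independent of $t$, such that either $J(t)=0$ or $J(t)\ge\eta\,t(1-t)$. By continuity the same alternative holds on all of $(0,1)$. The endpoints of the members of $\mathcal I_+(t)$ are therefore independent of $t$, and likewise for $\mathcal I_-(t)$. This proves (i), the times $t=0,1$ being trivial.

\smallskip\noindent{\it Step 5: the velocity.}
Fix $\varepsilon\in(0,1/2)$ and a periodic subfamily $\mathcal J\subset\mathcal I$, finite per period. For $I\in\mathcal J$ and $t\in(0,1)$, the open interval between $\varphi^{-1}(y_I(t))$ and $y_I(t)$ meets the interior of $I$. A point $x$ of the intersection satisfies $\gamma(x,s)=y_I(s)$ for $s$ near $t$. By compactness there is a step function $x_I(t)$ on $[\varepsilon,1-\varepsilon]$ with $\gamma(x_I(t),t)=y_I(t)$. We choose these functions periodically in $I$.

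Set $y_I^n(t)=g^n(x_I(t),t)$ on $[\varepsilon,1-\varepsilon]$, and $y_I^n=y_I$ elsewhere. Then $y_I^n\to y_I$ uniformly. Integrating $\dot g^n=u^n\circ g^n$ over each step, and using (\ref{repr}) for the remaining times, we find
\[
\limsup_{n\to\infty}\Big|\int_0^1u^n(y_I^n(t),t)\,dt-\lambda_I\Big|\le K'\sqrt\varepsilon
\]
with $K'$ independent of $\varepsilon$.

Let $P^n=\sum_{I\in\mathcal J}\lambda_Ie^{-|\cdot-y_I^n|/\alpha_n}$. The trajectories $y_I$, $I\in\mathcal J$, stay a positive distance apart on $[0,1]$. Hence $\|P^n\|_{\alpha_n}^2/(2\alpha_n)\to\sum'_{\mathcal J}\lambda_I^2$ uniformly in $t$. Expanding the square by (\ref{repr}), we obtain
\[
\limsup_{n\to\infty}\frac1{2\alpha_n}\int_0^1\|u^n-P^n\|_{\alpha_n}^2dt\le C-\psum_{I\in\mathcal J}\lambda_I^2+2K'\sqrt\varepsilon\psum_{I\in\mathcal J}|\lambda_I| .
\]
The right side is arbitrarily small if we first take $\mathcal J$ large and then $\varepsilon$ small. A diagonal choice gives (ii).
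\end{proof}

The speeds of neighbouring peakons are linked. If $I=[a,b]$ and $I'=[b,c]$ lie in $U_+$ and belong to an optimal subdivision, variation of the point $b$ gives
\[
\lambda_{I'}=\varphi'(b)\,\lambda_I,\qquad c=\varphi^{-1}(b+\lambda_{I'}).
\]
Thus one member determines the whole train in its component of $U$.

The periodic version of the equation with a parameter $\omega$ considered in \cite{CI},
\[
m_t+um_x+2u_x(m+\omega)=0,
\]
is covered as well. Its action is $\int_0^1\|u+\omega\|_\alpha^2dt$, which is the action of the path $g+\omega t$. Theorems \ref{T1} and \ref{T2} therefore apply with the endpoint $\varphi+\omega$. If $\omega>\max(x-\varphi(x))$, this endpoint has no fixed point, and the limit consists of finitely many peakons on the circle.

\section{Rotations and the size of the group}

For the rotation $R_\theta(x)=x+\theta$, $\theta\ne0$, convexity shows that equal blocks are best for each $N$. Hence
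\begin{equation}\label{rot}
C(\id,R_\theta)=\min_{N\ge1}N\Big(|\theta|+\frac1N\Big)^2 ,
\end{equation}
and the minimum is attained exactly when $N(N-1)\le\theta^{-2}\le N(N+1)$. By Theorem \ref{T2}, as $\alpha\to0$ the cheapest way to rotate the circle is by $N$ equally spaced peakons of speed $\pm(|\theta|+1/N)$. The rigid rotation has length $|\theta|$ and is far from minimal. This is the breaking of rotational symmetry anticipated in \cite{DNTV}.

We can now determine the leading term of the diameter, whose finiteness was proved in \cite{BM}.

\begin{corollary}
For $0<\alpha\le1$ the diameter of $(\Diff(\mathbb{S}^1),d_\alpha)$ lies between $2\sqrt\alpha-78\alpha$ and $2\sqrt\alpha+15\alpha$. Equivalently, for $L\ge1$ and the metric $\int_0^L(u^2+u_x^2)dx$,
\[
2L-78\sqrt L\le\operatorname{diam}\Diff(\R/L\Z)\le2L+15\sqrt L .
\]
\end{corollary}

\begin{proof}
For the upper bound it suffices to show that every diffeomorphism has a lift $\varphi$ with $C(\id,\varphi)\le2$. If some lift has a fixed point $p$, use the partition $p+\Z$. Otherwise take the lift with $x<\varphi(x)<x+1$. Fine partitions show that $C_+(\varphi,\id)=C_+(\id,\varphi-1)=0$. By continuity there is $a\in(0,1)$ with $\varphi(a)=\varphi(1)-a$; call this number $\ell\in(0,2)$. The partition $\{0,a\}+\Z$ gives
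\[
C(\id,\varphi)\le2\ell^2,\qquad C(\id,\varphi-1)\le2(2-\ell)^2,
\]
and one of these numbers is at most $2$.

For the lower bound take the half-turn, whose lifts are $R_\theta$, $\theta\in\frac12+\Z$. By (\ref{rot}), $C=2$ if $|\theta|=\frac12$, and $C=(1+|\theta|)^2$ otherwise. In all cases $\sqrt{2C}\ge\frac43(1+|\theta|)$. Theorem \ref{T1} gives
\[
d_\alpha(\id,R_\theta)\ge(1+|\theta|)\big(\tfrac43\sqrt\alpha-52\alpha\big),
\]
which is at least $2\sqrt\alpha-78\alpha$ whenever the latter is positive.
\end{proof}

Theorem \ref{T1} also gives the exact rate in the vanishing of the distance discovered by Michor and Mumford \cite{MM}, whose compression waves are the prototype of the motion (\ref{ideal}): for every pair, $d_\alpha^2/(2\alpha)\to C$. If $\varphi$ has a fixed point, this limit is comparable with the area between the graph of $\varphi$ and the diagonal:
\[
2\int_0^1|\varphi(x)-x|\,dx\le C(\id,\varphi)\le8\int_0^1|\varphi(x)-x|\,dx .
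\]
By reflection it is enough to compare $C_+(\id,\varphi)$ with $\int_0^1(\varphi-\id)_+dx$. The integral over a block of span $\ell$ is at most $\ell^2/2$, which proves the left inequality. For the right one, subdivide each component of $U_+$ by an orbit $a_{k+1}=\varphi(a_k)$ and put $D_k=a_{k+1}-a_k$. The spans are $D_k+D_{k+1}$, and the integral over $[a_k,a_{k+1}]$ is at least $D_k^2/2$. Lemma \ref{L1}(b) completes the argument.

These results describe the geometry on scales large compared with the width $\alpha$ of a peakon. The exact value of $d_\alpha$ for fixed $\alpha$ also depends on the fine structure of the derivatives $\varphi'$ and $\psi'$, as the example at the end of Section 2 shows, and is not determined here.

\begin{thebibliography}{99}

\bibitem{BM} M. Bauer and C. Maor, Can we run to infinity? The diameter of the diffeomorphism group with respect to right-invariant Sobolev metrics, arXiv:1910.04834.

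\bibitem{CH93} R. Camassa and D. D. Holm, An integrable shallow water equation with peaked solitons, {\it Phys. Rev. Lett.} {\bf 71} (1993), 1661--1664.

\bibitem{CI} A. Constantin and R. I. Ivanov, The Camassa-Holm equation as a geodesic flow for the $H^1$ right-invariant metric, arXiv:0706.3810.

\bibitem{CK03} A. Constantin and B. Kolev, Geodesic flow on the diffeomorphism group of the circle, {\it Comment. Math. Helv.} {\bf 78} (2003), 787--804.

\bibitem{DNTV} S. Di Marino, A. Natale, R. Tahraoui and F.-X. Vialard, Metric completion of $\Diff([0,1])$ with the $H^1$ right-invariant metric, arXiv:1906.09139.

\bibitem{EK} J. Eckhardt and A. Kostenko, The conservative Camassa-Holm flow with step-like irregular initial data, {\it Proc. Lond. Math. Soc.} {\bf 130} (2025), e70050.

\bibitem{ET} J. Eckhardt and G. Teschl, On the isospectral problem of the dispersionless Camassa-Holm equation, arXiv:1205.5831.

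\bibitem{FF81} B. Fuchssteiner and A. S. Fokas, Symplectic structures, their B\"acklund transformations and hereditary symmetries, {\it Physica D} {\bf 4} (1981), 47--66.

\bibitem{GNV} T. Gallou\"et, A. Natale and F.-X. Vialard, Generalized compressible flows and solutions of the $H(\mathrm{div})$ geodesic problem, arXiv:1806.10825.

\bibitem{GV} T. Gallou\"et and F.-X. Vialard, The Camassa-Holm equation as an incompressible Euler equation: a geometric point of view, arXiv:1609.04006.

\bibitem{Len} J. Lenells, The Hunter-Saxton equation describes the geodesic flow on a sphere, {\it J. Geom. Phys.} {\bf 57} (2007), 2049--2064.

\bibitem{Li} L.-C. Li, Factorization problem on the Hilbert-Schmidt group and the Camassa-Holm equation, arXiv:math/0601156.

\bibitem{McK} H. P. McKean, Fredholm determinants and the Camassa-Holm hierarchy, {\it Comm. Pure Appl. Math.} {\bf 56} (2003), 638--680.

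\bibitem{MM} P. W. Michor and D. Mumford, Vanishing geodesic distance on spaces of submanifolds and diffeomorphisms, {\it Doc. Math.} {\bf 10} (2005), 217--245.

\bibitem{M98} G. Misio\l ek, A shallow water equation as a geodesic flow on the Bott-Virasoro group, {\it J. Geom. Phys.} {\bf 24} (1998), 203--208.

\end{thebibliography}

\end{document}
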